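# Pathwise accuracy of fractional diffusion in continuous-time finance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous-time random walk with power-law waiting times of index $\beta\in(0,1)$ is described at large scales by fractional diffusion, in which an inverse stable subordinator replaces the number of trades. We determine how closely these two clocks can follow each other. If the waiting-time law agrees with the stable law up to second order, the uniform error up to time $t$ can be made $O(\log t)$ almost surely, and this order is optimal. If the first correction has exponent $\gamma\in(\beta,2\beta)$, the optimal error has exact order $t^{\beta(2\beta-\gamma)/(2\gamma-\beta)}$. In the first regime, and for jumps with an exponential moment, the log-price itself stays within $O(\log t)$ of a fractional diffusion.

*Keywords:* continuous-time random walk; fractional diffusion; strong approximation; renewal process

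## 1. Introduction

The continuous-time random walk (CTRW) of Montroll and Weiss [1] was proposed as a model of tick-by-tick prices by Scalas, Gorenflo and Mainardi [2]. By expanding Fourier and Laplace transforms, they obtained the space-time fractional diffusion equation as its hydrodynamic limit. The corresponding functional limit theorems are due to Bingham [3] for the clock and to Meerschaert and Scheffler [4] for the walk.

A price path can be replaced by a limit path only to some accuracy. For ordinary random walks with an exponential moment, Komlós, Major and Tusnády (KMT) [5] proved that this accuracy is logarithmic. Their theorem extends to renewal and cumulative processes with light-tailed waiting times [6,7].

Much less is known when the mean waiting time is infinite. One may approximate the trade epochs by a stable process [8,9] and then invert, as in [10], but the available errors are of power type at best. Fisher and Talet [11] proved an almost sure invariance principle in logarithmic density for the whole domain of attraction. Kolokoltsov [12] and Sidorenko and Kolokoltsov [13] obtained power-law rates of weak convergence for waiting-time densities with an exact power tail. For the Mittag-Leffler waiting times of [2], the trade count is a Poisson process run with the limit clock [14]. That representation has an error of order $t^{\beta/2}$.

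Our aim is to find the optimal pathwise error. For Mittag-Leffler waiting times it turns out to be $\log t$, for every $\beta\in(0,1)$. To our knowledge, a logarithmic error was previously available only in special cases connected with $\beta=1/2$, where one can apply [5] to the maximum of a random walk.

Sec. 2 sets up the model and states the results. Sec. 3 constructs the coupling, using a chain of queues in place of the dyadic scheme of [5]. Sec. 4 derives matching upper and lower bounds, and Sec. 5 discusses their scope.

## 2. Trade counts and operational time

Let the waiting times $\tau_1,\tau_2,\dots$ be independent with law $\mu$ on $[0,\infty)$ and Laplace transform $\tilde\psi$. Let the jumps $\xi_i$ be i.i.d. and independent of the waiting times. The trade epochs, the trade count and the log-price are
$$T_k=\tau_1+\dots+\tau_k,\qquad N(t)=\max\{k:T_k\le t\},\qquad x(t)=\sum_{i\le N(t)}\xi_i .$$

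Fix $0<\beta<1$. Let $D$ be the stable subordinator with $\mathbb E e^{-sD(u)}=e^{-us^\beta}$, and let $g_u$ be the law of $D(u)$. Its Lévy density and its inverse, the *operational time*, are
$$\nu(\tau)=\frac{\beta}{\Gamma(1-\beta)}\,\tau^{-1-\beta},\qquad \Lambda(t)=\inf\{u:D(u)>t\}.$$
If $Y_\alpha$ is an independent symmetric $\alpha$-stable process, then $Y_\alpha(\Lambda(t))$ has characteristic function $E_\beta(-|\kappa|^\alpha t^\beta)$, where $E_\beta$ is the Mittag-Leffler function. This is the scaling solution found in [2].

A *coupling* is a construction of $N$ and $\Lambda$ on one probability space. Its error is
$$\Delta(t)=\sup_{t'\le t}|N(t')-\Lambda(t')| .$$

We add error terms to the scaling assumption of [2]. For some $\gamma\in(\beta,2\beta]$, assume that $\mu$ has a density $\psi$ on a half-line and that
$$\psi(\tau)=\nu(\tau)+O(\tau^{-1-\gamma})\quad(\tau\to\infty),\qquad \tilde\psi(s)=1-s^\beta+O(s^\gamma)\quad(s\to0). \tag{1}$$
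No regularity is required of the short waiting times. The law $g_1$ satisfies (1) with $\gamma=2\beta$, by the series for the stable density [15, XVII.6].

**Theorem 1.** *Assume (1) with $\gamma=2\beta$. There is a constant $C$ such that, for every $y\ge1$, some coupling satisfies*
$$\mathbb P\Big(\Delta(t)\le C\big[y+\log(1+\Lambda(t))\big]\ \text{for all }t\ge0\Big)\ge1-e^{-y} \tag{2}$$
*and $\Delta(t)=O(\log t)$ almost surely. If $\mu\ne g_1$, every coupling has $\liminf_{t\to\infty}\Delta(t)/\log t>0$ almost surely.*

**Theorem 2.** *Assume (1) with $\beta<\gamma<2\beta$, and put*
$$\vartheta=\beta\,\frac{2\beta-\gamma}{2\gamma-\beta}.$$
*For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for each large $t$, some coupling has $\mathbb P(\Delta(t)>C_\varepsilon t^\vartheta)\le\varepsilon$.*

*Suppose also that $\tilde\psi(s)=1-s^\beta+c_0s^\gamma+o(s^\gamma)$ with $c_0\neq0$. Then there is $c_\varepsilon>0$ such that, for each large $t$, every coupling has $\mathbb P(\Delta(t)<c_\varepsilon t^\vartheta)\le\varepsilon$.*

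**Corollary 3.** *Assume (1) with $\gamma=2\beta$.*

*(a) Let the jumps have mean $\bar\xi$, variance $\sigma^2$, and $\mathbb Ee^{c|\xi_1|}<\infty$ for some $c>0$. The CTRW can be constructed together with $\Lambda$ and a Brownian motion $W$ independent of $\Lambda$ so that, almost surely,*
$$\sup_{t'\le t}\big|x(t')-\bar\xi\Lambda(t')-\sigma W(\Lambda(t'))\big|=O(\log t).$$

*(b) If the jumps have characteristic function $e^{-|\kappa|^\alpha}$, $0<\alpha\le2$, one can arrange that $x(t)=Y_\alpha\big(\Lambda(t)+O(\log t)\big)$ almost surely, with $Y_\alpha$ independent of $\Lambda$.*

The Mittag-Leffler law, $\tilde\psi(s)=1/(1+s^\beta)$, satisfies (1) with $\gamma=2\beta$ by the standard expansion of its density. Thus (b) applies to the explicit model of [2], and (a) applies to its version with truncated Lévy jumps.

The Pareto law, $\psi=\nu\,\mathbf 1_{[\tau_0,\infty)}$ with $\tau_0=\Gamma(1-\beta)^{-1/\beta}$, has
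$$\tilde\psi(s)=1-s^\beta+\frac{\beta\tau_0}{1-\beta}\,s+O(s^2).$$
Its optimal error is therefore $\log t$ for $\beta\le1/2$ and $t^{\beta(2\beta-1)/(2-\beta)}$ for $\beta>1/2$.

## 3. Exchange of waiting times and a chain of queues

Moving time from one waiting period to a nearby one changes the trade count only slightly, however much time is moved. We use this freedom to pass the discrepancy between $\mu$ and $g_1$ to longer and longer waiting periods, where it becomes less and less visible. A chain of queues records how much discrepancy is pending at each scale.

Throughout, $p=\gamma/\beta\in(1,2]$. A tilde denotes a Laplace transform, and measures are identified with their densities when these exist. For a Lévy measure $\varrho$, let $\mathcal I(\varrho)$ be the law with transform $\exp\{-\int(1-e^{-sz})\varrho(dz)\}$. In particular $g_u=\mathcal I(u\nu)$. Constants $c,C>0$ may change from line to line.

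If $\mu=g_1$, taking $T_k=D(k)$ gives $\Delta\le1$. Otherwise write
$$\mu=\mu\wedge g_1+q_1F,\qquad g_1=\mu\wedge g_1+q_1G, \tag{3}$$
where $q_1>0$ and $F,G$ are probability laws. By (1), $F$ and $G$ have densities $O(\tau^{-1-\gamma})$ on some $[\tau_*,\infty)$ with $\tau_*\ge1$, and $\tilde F-\tilde G=O(s^\gamma)$. Put
$$\Xi=F*G*g_1 .$$

### 3.1. The discrepancy at successive scales

Fix a $C^2$ probability density $h$ supported in $[1,2]$. For an integer $b_0\ge16$ with $b_0^{1/\beta}\ge\tau_*$, let
$$b_j=2^jb_0,\qquad R_j=b_j^{1/\beta},\qquad h_j(\tau)=R_j^{-1}h(\tau/R_j).$$
Starting from $F_0=F$, $G_0=G$ and $\eta_0=F-G$, define
$$Q_j=h_j*F_j^{*b_j},\qquad P_j=h_j*G_j^{*b_j},\qquad \eta_{j+1}=\frac{Q_j-P_j}{b_j},$$
$$F_{j+1}=\mathcal I(\eta_{j+1}^+),\qquad G_{j+1}=\mathcal I(\eta_{j+1}^-),$$
where $\eta^\pm$ are the positive and negative parts of $\eta$. Each $\eta_j$ has total mass zero. Hence the ratios $\zeta_j=\tilde F_j/\tilde G_j$ satisfy
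$$\tilde Q_j=\tilde P_j\,\zeta_j^{\,b_j},\qquad \zeta_{j+1}=\exp\tilde\eta_{j+1}. \tag{4}$$

**Lemma 4.** *If $b_0$ is large enough, then*
$$\sum_{j\ge1}b_j^{p-1}|\eta_j|+\sum_{j\ge0}\frac{Q_j}{b_j}\le C\nu,\qquad \int\frac{\eta_j^2}{\nu}\le Cb_j^{1-2p}\quad(j\ge1). \tag{5}$$

*Proof.* Let $\varphi_j(\tau)=\tau^{-1-\gamma}\mathbf 1_{\tau\ge R_j}$. A geometric sum gives $\sum_jb_j^{p-1}\varphi_j\le C\nu$, and integration gives $\int\varphi_j^2/\nu=Cb_j^{1-2p}$. It therefore suffices to prove
$$|\eta_{j+1}|\le C_*\varphi_j,\qquad Q_j\le Cb_j^p\varphi_j . \tag{6}$$
Write $R=R_j$. The constants below depend on neither $j$ nor $b_0$.

*Smoothing.* Since $\gamma<2$, we have $\int\min(1,z^2/R^2)\,|\eta_0|(dz)\le CR^{-\gamma}$. Moreover $\tilde\eta_0(1/R)=O(R^{-\gamma})$ and
$$\big|e^{-z/R}-1+(z/R)\mathbf 1_{z\le R}\big|\le\min(1,z^2/R^2).$$
Consequently $\big|\int_{[0,R]}z\,\eta_0(dz)\big|\le CR^{1-\gamma}$. Taylor's formula gives
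$$\big|h_j(\tau-z)-h_j(\tau)+zh_j'(\tau)\mathbf 1_{z\le R}\big|\le CR^{-1}\min(1,z^2/R^2),$$
and so $|h_j*\eta_0|\le CR^{-1-\gamma}$. This convolution vanishes for $\tau<R$. For $\tau\ge4R$ it involves only the density of $\eta_0$ on $[\tau/2,\tau]$. Thus
$$|h_j*\eta_0|\le C_0\varphi_j. \tag{7}$$

*A convolution bound.* Let $w(\tau)=(1+\tau/R)^{-1-\gamma}\mathbf 1_{\tau\ge0}$, so that $\varphi_j$ is a multiple of a translate of $w$. For a finite positive measure $\varrho$ of mass $\|\varrho\|$ with a density on $[R,\infty)$, put
$$\mathcal E(\varrho)=\int\min(1,z/R)\,\varrho(dz)+R^{-\gamma}\sup_{z\ge R}z^{1+\gamma}\varrho(z).$$
Let $\tau\ge0$. For $z\le\max(R,\tau/2)$ we have $w(\tau-z)-w(\tau)\le C\min(1,z/R)\,w(\tau)$. For larger $z$ we have $\varrho(z)\le C\mathcal E(\varrho)R^{-1}w(\tau)$, while $\int w=R/\gamma$. Hence $\varrho*w\le(\|\varrho\|+C\mathcal E(\varrho))\,w$. Iterating,
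$$\mathcal I(b\varrho)*w\le e^{Cb\mathcal E(\varrho)}w,\qquad\text{and}\qquad \varrho^{*b}*w\le e^{Cb\mathcal E(\varrho)}w\ \text{ if }\|\varrho\|=1. \tag{8}$$

*Induction.* We have $F_i^{*b_i}-G_i^{*b_i}=b_i\,\eta_i*\pi_i$, with the probability laws
$$\pi_0=\frac1{b_0}\sum_{k=0}^{b_0-1}F^{*k}*G^{*(b_0-1-k)},\qquad \pi_i=\int_0^1\mathcal I\big(b_i[v\eta_i^++(1-v)\eta_i^-]\big)\,dv\quad(i\ge1).$$
This follows by telescoping for $i=0$ and by differentiation in $v$ for $i\ge1$. Therefore
$$\eta_{j+1}=(h_j*\eta_0)*h_0*\dots*h_{j-1}*\pi_0*\dots*\pi_j. \tag{9}$$
Since $h_i*w\le(1+2R_i/R)^{1+\gamma}w$, we have $h_0*\dots*h_{j-1}*w\le C_1w$.

Set $C_*=3C_0C_1$ and suppose that $|\eta_i|\le C_*\varphi_{i-1}$ for $1\le i\le j$. Fix $\gamma'$ with $\beta<\gamma'<\min(1,\gamma)$. Using $\min(1,z/R)\le(z/R)^{\gamma'}$, we find that $\mathcal E(F)$, $\mathcal E(G)$ and $\mathcal E(|\eta_i|)$ are at most $C(1+C_*)R^{-\gamma'}$. As $\sum_{i\le j}b_i\le2R^\beta$, (8) yields
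$$\pi_0*\dots*\pi_j*w\le\exp\{C(1+C_*)R_0^{\beta-\gamma'}\}\,w\le3w$$
for $b_0$ large. With (7) and (9), this proves the first bound in (6). In the same way $F_j^{*b_j}*w\le3w$. Since $h_j\le Cb_j^p\varphi_j$, the second bound follows. ∎

From now on $b_0$ is fixed.

### 3.2. The queues and the coupling

Let $M_1\le M_2\le\dots$ be positive integers, let $d_r\in\{0,\dots,M_r\}$, and let $\Theta\ge1$. We define a state $a(r)=(a_j(r))_{j\ge0}$, starting from $a(0)=0$.

In round $r$, a *policy* chooses the following, as functions of $r$ and $a(r-1)$:

- service rates $B_j\in[0,\Theta M_r]$ for $j\ge0$, with $B_j=0$ if $a_j(r-1)\le0$;
- overflow switches $\chi_j\in\{0,1\}$ for $j\ge1$.

Given the past, let $Z_j=Z_j(r)$ be independent Poisson variables with means $B_j/b_j$. Set
$$a_0^\circ=a_0(r-1)+d_r,\qquad a_j^\circ=a_j(r-1)+(1-\chi_j)B_{j-1}\quad(j\ge1),$$
$$a_j(r)=a_j^\circ-b_jZ_j,\qquad \omega_r=\sum_{j\ge1}\chi_jB_{j-1}\eta_j. \tag{10}$$
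Thus queue $j$ is served in batches of size $b_j$ and feeds queue $j+1$ at its mean service rate. Overflow is collected in $\omega_r$. Only finitely many coordinates are nonzero in each round, and $a_0$ is an integer.

Call round $r$ *safe* if
$$|a_j(r)|\le\Theta M_rb_j^{p-1}\quad\text{for all }j,$$
and regard round $0$ as safe. Let $u_r$ be the probability that round $r$ is unsafe.

**Proposition 5.** *For each $\Theta$ there is an integer $K\ge2$ with the following property. Take any policy, any laws $\Phi_r$ on $[0,\infty)$, and any $n\le\infty$. Consider two sequences, each with independent terms,*
$$X_r\sim F^{*d_r}*\Xi^{*3KM_r}*\Phi_r,\qquad X_r'\sim G^{*d_r}*\Xi^{*3KM_r}*\Phi_r .$$
*They can be coupled so that their partial sums satisfy*
$$S_{r-1}\le S_r'\le S_{r+1}\qquad\text{for all }r\le n \tag{11}$$
*outside an event of probability at most*
$$2\sum_{r\le n}u_r+\sqrt{\mathcal H_n},\qquad\text{where}\quad \mathcal H_n=\sum_{r\le n}\frac1{M_r}\,\mathbb E\int\frac{\omega_r^2}{\nu}.$$
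*If $n=\infty$, $\mathcal H_\infty=0$ and $\sum u_r<\infty$, then in the same coupling (11) holds almost surely up to a finite random additive constant.*

*Proof.* Put $\ell_r=KM_r$. Write $X_r$ as a sum of four independent parts: $X_r^0\sim F^{*d_r}*g_{\ell_r}$, two variables $I_r^-,I_r^+\sim\Xi^{*\ell_r}$, and a remainder with law $(F*G)^{*\ell_r}*\Phi_r$. The remainder is copied into $X_r'$. It cancels from $S_r'-S_r$, so we omit it.

Define
$$\Pi_a^\ell=F^{*(\ell+a_0)}*G^{*(\ell-a_0)}*\mathcal I\Big(\ell\nu+\sum_{j\ge1}a_j\eta_j\Big),\qquad\text{so that}\quad \tilde\Pi_a^\ell=\tilde\Xi^{\,\ell}\prod_{j\ge0}\zeta_j^{a_j}. \tag{12}$$
By (5), we can choose $K$ so that two properties hold. First, (12) is a probability law whenever $\ell\ge\ell_r$ and $|a_j|\le2\Theta M_rb_j^{p-1}$ for all $j$. Second, in every round,
$$\nu^\circ:=\ell_r\nu+\omega_r-\sum_{j\ge0}\frac{B_j}{b_j}Q_j\ge0 .$$

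Let $\bar a(r)=a(r)$ if round $r$ is safe, and $\bar a(r)=0$ otherwise. We construct recursively $Z(r)$, $X_r'$ and a *stock* of time $U_r\ge0$, starting from $U_0=I_1^-$. Let $\mathcal G_r$ be generated by $Z(i)$ and $X_i'$ for $i\le r$. The stock is not observed. We maintain the property
$$\text{given }\mathcal G_r,\quad U_r\text{ has law }\Pi^{\ell_{r+1}}_{\bar a(r)}. \tag{13}$$
Round $r$ uses the fresh variables $X_r^0,I_r^+,I_{r+1}^-$ and independent auxiliary randomness. It has two steps, in which we condition on $\mathcal G_{r-1}$ and write $\ell=\ell_r$.

*Step 1: exchange.* Consider a triple $(Z,X^1,U')$ with the following law. The vector $Z$ has the Poisson law prescribed above, and determines $a(r)$. Given $Z$, the other two variables are independent, with
$$X^1\sim G^{*d_r}*\mathcal I(\nu^\circ)*Q_0^{*Z_0}*Q_1^{*Z_1}*\cdots,\qquad U'\sim\Pi^\ell_{\bar a(r)}.$$
Averaging over $Z$ gives
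$$X^1\sim G^{*d_r}*\mathcal I(\ell\nu+\omega_r). \tag{14}$$

Suppose that round $r-1$ is safe. The definition of $\eta_j$ gives
$$\nu^\circ+\sum_{j\ge0}\frac{B_j}{b_j}P_j=\ell\nu-\sum_{j\ge1}(1-\chi_j)B_{j-1}\eta_j .$$
By (4), (10) and (13), the Laplace transform of $U_{r-1}+X_r^0$ is therefore
$$\tilde\Pi^\ell_{a(r-1)}\,\tilde F^{d_r}e^{-\ell s^\beta}
=\mathbb E_Z\Big[\tilde\Pi^\ell_{a^\circ}\,\tilde G^{d_r}\,\widetilde{\mathcal I(\nu^\circ)}\,\prod_j\tilde P_j^{Z_j}\Big].$$
For every value of $Z$ that makes round $r$ safe, (4) and (12) give
$$\tilde\Pi^\ell_{a^\circ}\prod_j\tilde P_j^{Z_j}=\tilde\Pi^\ell_{a(r)}\prod_j\tilde Q_j^{Z_j}.$$
So the laws of $U_{r-1}+X_r^0$ and $X^1+U'$ are mixtures with the same weights, and their components agree for all such $Z$.

Whether or not round $r-1$ is safe, couple these two sums maximally. Then sample the triple from its conditional law given $X^1+U'$. The mismatch
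$$\epsilon_r=X^1+U'-U_{r-1}-X_r^0$$
satisfies, unconditionally, $\mathbb P(\epsilon_r\ne0)\le u_{r-1}+u_r$.

*Step 2: replacement of the stock.* The sum $I_r^++I_{r+1}^-$ is independent of everything used so far. By (12), its law factorizes as
$$\Xi^{*(\ell_r+\ell_{r+1})}=\Pi^{\ell_{r+1}}_{\bar a(r)}*\Pi^{\ell_r}_{-\bar a(r)} .$$
Split it accordingly as $U_r+V_r$, by sampling the two summands given their sum. Set
$$X_r'=X^1+U'+V_r .$$
Given $\mathcal G_{r-1}$ and $Z$, the variables $X^1,U',V_r,U_r$ are independent. This proves (13). It also shows that $U'+V_r$ has law $\Xi^{*2\ell}$ and is independent of $(Z,X^1)$.

*The partial sums.* Summing the two steps over the rounds gives
$$S_r'-S_r=I_{r+1}^--U_r+\sum_{i\le r}\epsilon_i .$$
Since $0\le U_r\le I_r^++I_{r+1}^-$, the quantity $I_{r+1}^--U_r$ lies in $[-X_r,X_{r+1}]$. Hence (11) holds if no mismatch occurs. If $\sum u_r<\infty$, only finitely many mismatches occur, and (11) holds up to $\sum_i|\epsilon_i|<\infty$.

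*The law of the output.* By (14), the conditional law of $X_r'$ given $\mathcal G_{r-1}$ is the required one, except that one factor $\mathcal I(\ell\nu)$ is replaced by $\mathcal I(\ell\nu+\omega_r)$. If $\mathcal H_n=0$, we are done.

In general, put $f=1+\omega_r/(\ell\nu)$. The relative entropy of the corresponding Poisson random measures is
$$\int(f\log f-f+1)\,\ell\nu\le\int\frac{\omega_r^2}{\ell\nu}.$$
By the chain rule, convexity and contraction of relative entropy, the law of $(X_r')_{r\le n}$ has relative entropy at most $\mathcal H_n$ with respect to the required product law. Pinsker's inequality and one more maximal coupling complete the proof. ∎

### 3.3. Application to the waiting times

We extract a common component of $\mu$ and $g_1$, as in the splitting method for Markov chains [16].

The density of $\Xi$ is at most $C(1+\tau)^{-1-\beta}$. Indeed, $g_1$ is bounded, and one of three summands is at least a third of their sum. The density of $\mu\wedge g_1$ is asymptotic to $\nu$. Hence $\mu\wedge g_1\ge q_2\,\Xi'$ for some $q_2>0$ and some right translate $\Xi'$ of $\Xi$.

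By (3), both the waiting times and the unit increments of $D$ can be generated from one i.i.d. sequence of labels:

- Label 1 has probability $q_1$. It gives law $F$ in the first sequence and $G$ in the second.
- Label 2 has probability $q_2$. It gives law $\Xi'$ in both.
- Label 3 gives the remaining common law in both.

Let $L=\lceil6K/q_2\rceil$. Cut the indices into blocks ending at $k_r=L(M_1+\dots+M_r)$, with $k_r=0$ for $r\le0$. Call block $r$ *poor* if it has fewer than $3KM_r$ labels 2. By Chernoff's bound, this has probability at most $e^{-M_r}$.

Now condition on all the labels. In a poor block, provisionally replace both block sums by variables with law $\Xi^{*3KM_r}$, and take $d_r=0$. In every other block, divide the labels 1 into $L$ groups of size at most $M_r$. Apply Proposition 5 successively $L$ times, each time changing one group per block from $F$ to $G$, and glue the couplings along their common marginals.

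Next restore independent samples of the true sums in the poor blocks. Sample the individual increments given the block sums, and fill in $D$ between integers. This produces $T$ and $D$ with the correct laws, and
$$T_{k_{r-L}}\le D(k_r)\le T_{k_{r+L}}\qquad(r\le n) \tag{15}$$
outside an event of probability at most
$$\sum_{r\le n+L}\big(e^{-M_r}+2Lu_r\big)+L\sqrt{\mathcal H_{n+L}} . \tag{16}$$
Here $u_r$ and $\mathcal H$ stand for bounds that are uniform in $(d_r)$.

If (15) holds and $D(k_{r-1})\le t<D(k_r)$ with $r\le n$, then $k_{r-1}\le\Lambda(t)\le k_r$ and $k_{r-1-L}\le N(t)<k_{r+L}$. Therefore
$$|N(t)-\Lambda(t)|\le L(L+1)M_{r+L},\qquad r\le1+\Lambda(t). \tag{17}$$

## 4. Logarithmic and power-law scaling of the error

It remains to find policies that are safe with small $M_r$. We use the Poisson bound $\mathbb P(Z\ge z)\le(e\,\mathbb EZ/z)^z$. Also, since a queue is served only when it is positive,
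$$a_j(r)\ge-b_j\max_{l\le r}Z_j(l). \tag{18}$$

### 4.1. The case $\gamma=2\beta$

Here $p=2$. Take
$$\Theta=7,\qquad \chi_j=0,\qquad B_j=2M_r\mathbf 1\{a_j(r-1)>0\}.$$
Then $\mathcal H_\infty=0$. We claim that
$$u_r\le3r^3e^{-M_r}. \tag{19}$$

For $l\le r$ we have $\mathbb P(Z_j(l)\ge M_r)\le(2e/b_j)^{M_r}\le2^{-j}e^{-M_r}$. By (18), outside an event of probability $2re^{-M_r}$,
$$a_j(r)\ge-b_jM_r\quad\text{for all }j. \tag{20}$$

For the upper bound, let $A_j=a_0+\dots+a_j$ and $A_{-1}=0$. From (10),
$$A_j(l)-A_j(l-1)=d_l-B_j(l)+f_j(l),\qquad f_j(l)=\sum_{i\le j}\big(B_i(l)-b_iZ_i(l)\big).$$
Take $\theta=1/(2b_j)$. Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$,
$$\mathbb E\big[e^{\theta f_j(l)}\mid\text{past}\big]\le\exp\Big(\frac{\theta^2}{2}\sum_{i\le j}B_i(l)\,b_i\Big)\le e^{\theta M_l}.$$
By Markov's inequality, outside an event of probability $r^3e^{-M_r}$,
$$\sum_{k<i\le l}\big(f_j(i)-M_i\big)\le2b_jM_r\qquad\text{whenever }0\le k<l\le r\text{ and }b_j\le r .$$

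For such $j$ and for $l\le r$, let $k\le l$ be the last round with $a_j(k)\le0$. Then $d_i-B_j(i)\le-M_i$ for $k+2\le i\le l$, and so
$$A_j(l)\le A_{j-1}(k)+2M_r+2b_jM_r .$$
Induction on $j$ gives $\max_{l\le r}A_j(l)\le3M_r\sum_{i\le j}b_i\le6b_jM_r$. With (20), this yields $a_j(r)\le7b_jM_r$. If $b_j>r$, then $a_j(r)\le2rM_r\le2b_jM_r$ directly. This proves (19).

Choose $n=\infty$ and $M_r=\lceil y+C+5\log r\rceil$, with $C$ so large that (16) is at most $e^{-y}$. Then (17) gives (2).

Almost surely only finitely many blocks are poor. By the last assertion of Proposition 5, (15) then holds for all $r$ up to a finite random constant $t_*$. The argument for (17) gives, for $t\ge t_*$,
$$\Lambda(t-t_*)-\delta(t)\le N(t)\le\Lambda(t+t_*)+\delta(t),\qquad \delta(t)=C\big[y+\log(1+\Lambda(t+t_*))\big].$$
By the strong Markov property of $D$,
$$\mathbb P\big(\Lambda(k+1)-\Lambda(k)>u\big)\le\mathbb P(D(u)\le1)\le e^{1-u}.$$
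So these increments are $O(\log k)$ almost surely. It follows that $\Delta(t)=O(\log t)$, which completes the upper bound in Theorem 1.

### 4.2. The case $\gamma<2\beta$

Now the queues have less room, and we let them overflow. Fix $J\ge1$ and put
$$m=b_J,\qquad M_r\equiv M=\lceil m^{2-p}\rceil,\qquad \delta_j=(b_j/m)^{1-p/2},\qquad \bar B_j=M\Big(1+\sum_{i=0}^{j}\delta_i\Big).$$
Then $\bar B_{-1}=M$ and $\bar B_j\le C_2M$ for $j\le J$, with $C_2\ge1$ independent of $J$. For $j<J$ take
$$B_j=\bar B_j\mathbf 1\{a_j(r-1)>0\},\qquad \chi_j=\mathbf 1\{a_j(r-1)>2C_2Mb_j^{p-1}\}\quad(j\ge1).$$
For $j\ge J$ take $B_j=0$ and $\chi_j=1$, so that $a_j\equiv0$. We claim that, for a suitable $\Theta\ge3C_2$ independent of $J$,
$$\mathbb E\int\frac{\omega_r^2}{\nu}\le CM^2m^{1-2p},\qquad u_r\le Crm^{-7}. \tag{21}$$

For $j<J$, write $Z_j(r)=Z_j'(r)\mathbf 1\{a_j(r-1)>0\}$, with independent Poisson variables $Z_j'(r)$ of mean $\bar B_j/b_j$. Considering the last round with $a_j\le0$, we get
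$$a_j(r)\le\bar B_{j-1}+\max_{k\le r}\sum_{k<i\le r}\big(\bar B_{j-1}-b_jZ_j'(i)\big).$$
At $\theta=\delta_j/(C_2b_j)$, each summand has logarithmic moment generating function at most $-\theta M\delta_j+\theta^2b_j\bar B_j/2\le0$. As in Kingman's bound for queues [17], the maximal inequality for the reversed sums gives
$$\mathbb P\big(a_j(r)>2C_2Mb_j^{p-1}\big)\le\exp(-\theta Mb_j^{p-1})\le e^{-1/(C_2\delta_j)}. \tag{22}$$
By (5) and Minkowski's inequality,
$$\Big(\mathbb E\int\frac{\omega_r^2}{\nu}\Big)^{1/2}\le CM\Big[m^{1/2-p}+\sum_{1\le j<J}b_j^{1/2-p}e^{-1/(2C_2\delta_j)}\Big]\le CMm^{1/2-p}.$$
This is the first bound in (21).

For $j\ge1$, the switches ensure that $a_j\le3C_2Mb_j^{p-1}$. For $j=0$, this inequality fails with probability $O(m^{-7})$, by (22).

For the lower bound on $a_j$, put $z_j=\Theta Mb_j^{p-2}\ge\Theta(m/b_j)^{2-p}$. The Poisson bound gives $\mathbb P(Z_j'\ge z_j)\le b_j^{-(p-1)z_j}$. Distinguishing $b_j\ge\sqrt m$ from $b_j<\sqrt m$ shows that $(m/b_j)^{2-p}\log b_j\ge c\log m$. So this probability is at most $m^{-8}$ when $\Theta$ is large. A union bound in (18) over $j<J\le m$ and $l\le r$ completes the proof of (21).

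Given $\varepsilon$, choose $u$ with $\mathbb P(\Lambda(1)\ge u)\le\varepsilon/2$. For a constant $A$, let $J$ be minimal with $m^{2p-1}\ge Aut^\beta$, and let $n=\lceil ut^\beta/M\rceil$. For large $t$ we have $M\asymp t^\vartheta=o(t^\beta)$, hence $(n+L)M\le2ut^\beta$, and also $n+L\le m^3$.

By (21), the bound (16) is at most $CA^{-1/2}+o(1)$. This is below $\varepsilon/2$ if $A$ is large. By self-similarity, $t<D(k_n)$ with probability at least $1-\varepsilon/2$. Now (17) gives the upper bound in Theorem 2.

### 4.3. Optimality

Consider any coupling. Suppose that $\Delta(D(n))<v$ for positive integers $n,v$. Since $\Lambda(D(k))=k$, we have $T_{(k-v)^+}\le D(k)\le T_{k+v}$ for $k\le n$. Hence, if $k\ge v$, $m>2v$ and $k+m+v\le n$,
$$D(k+m-v)-D(k+v)\le T_{k+m}-T_k\le D(k+m+v)-D(k-v). \tag{23}$$
The same inequalities hold with $T$ and $D$ interchanged.

*The logarithmic bound.* We adapt the Erdős–Rényi argument [18]. For a law on $[0,\infty)$ with Laplace transform $\phi$, put
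$$I(z)=\sup_{s\ge0}\,[-sz-\log\phi(s)],\qquad z>0 .$$
This function is nonincreasing and right-continuous, and it determines the law. By the Cramér–Chernoff theorem, a sum of $m$ independent copies is at most $mz$ with probability at most $e^{-mI(z)}$. When $I(z)<\infty$, the probability equals $e^{-mI(z)+o(m)}$.

If $\mu\ne g_1$, the two rate functions differ at some $z$. Name them so that $I(z)<I'(z)$. Choose $c>0$ and $0<\delta<1/2$ with
$$cI(z)<1<c(1-2\delta)\,I'\big(z/(1-2\delta)\big).$$
Let $n$ run through the powers of 2, and put $m=\lceil c\log n\rceil$ and $v=\lfloor\delta m\rfloor$. By the Borel–Cantelli lemma, the following hold almost surely for all large $n$:

- The walk with rate function $I$ has an increment at most $mz$ over some window of length $m$ in $[n/4,n/2]$. This follows from the independence of disjoint windows.
- The other walk has no increment at most $mz$ over any window of length $m-2v$ in $[0,n]$. This follows from a union bound.
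- $D(n)\le n^{2/\beta}$.

The first two statements contradict (23) or its interchanged form. Hence $\Delta(n^{2/\beta})\ge\Delta(D(n))\ge v$. As $\Delta$ is nondecreasing, the proof of Theorem 1 is complete.

*The power-law bound.* For large $m$, let $s=m^{-1/\beta}$ and $v=\lfloor|c_0|m^{2-p}/4\rfloor$. Then
$$\mathbb Ee^{-sT_m}=\exp\{-1+(c_0+o(1))m^{1-p}\},\qquad \mathbb Ee^{-sD(m\pm2v)}=\exp\{-1\mp2v/m\}.$$
The first number lies at distance at least $cm^{1-p}$ from the interval between the other two.

Let $n\ge6m$. Apply $z\mapsto e^{-sz}$ to the three terms of (23), and average over $k=m,2m,\dots,(\lfloor n/m\rfloor-2)m$. In each average the summands lie in $[0,1]$, and non-adjacent summands are independent. So each average has variance at most $Cm/n$.

If $\Delta(D(n))<v$, the middle average lies between the other two. One of the three must then differ from its mean by at least $cm^{1-p}/2$. By Chebyshev's inequality,
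$$\mathbb P\big(\Delta(D(n))<v\big)\le Cm^{2p-1}/n .$$
Take $n=\lfloor ut^\beta\rfloor$, with $u$ so small that $\mathbb P(D(n)>t)\le\varepsilon/2$. Take $m=\lfloor(\varepsilon n/2C)^{1/(2p-1)}\rfloor$. Then $v\ge c_\varepsilon t^\vartheta$ and $\mathbb P(\Delta(t)<v)\le\varepsilon$ for large $t$. This completes the proof of Theorem 2.

### 4.4. The price process

Under the assumptions of Corollary 3(a), the KMT theorem [5] constructs the jumps and a Brownian motion $W$ so that, almost surely,
$$\max_{k\le n}\Big|\sum_{i\le k}\xi_i-k\bar\xi-\sigma W(k)\Big|=O(\log n).$$
Take this pair independent of the pair $(N,\Lambda)$ of Theorem 1. Almost surely, $N(t)$ and $\Lambda(t)$ are eventually below $t^2$, and $\Delta(t)=O(\log t)$. For every integer $A$, the reflection principle and the Borel–Cantelli lemma give
$$\sup\{|W(u)-W(u')|:\ u,u'\le t^2,\ |u-u'|\le A\log t\}=O(\log t)$$
almost surely. These estimates prove (a).

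The order in (a) cannot be lowered under the stated assumptions. With two-sided exponential jumps, for example, the largest jump before time $t$ has order $\log t$, whereas the approximating process is continuous.

For (b), take $Y_\alpha$ independent of $(N,\Lambda)$ and set $\xi_k=Y_\alpha(k)-Y_\alpha(k-1)$. Then $x(t)=Y_\alpha(N(t))$, and Theorem 1 applies.

## 5. Conclusions and outlook

The hydrodynamic limit of [2] replaces the trade count by the operational time $\Lambda$. For Mittag-Leffler waiting times, and for every law satisfying (1) with $\gamma=2\beta$, this replacement can be made along the whole path at the cost of $O(\log t)$ trades out of about $t^\beta$. For centred, truncated Lévy jumps, the log-price divided by $t^{\beta/2}$ is then uniformly within $O(t^{-\beta/2}\log t)$ of a time-fractional diffusion. This is the type of control required for path-dependent quantities such as running maxima.

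The threshold $\gamma=2\beta$ is sharp. Below it the optimal clock error has order $t^\vartheta$, with no logarithmic correction. For Pareto waiting times the transition occurs at $\beta=1/2$.

Several cases are not covered. Assumption (1) excludes lattice waiting times and slowly varying corrections to the tail, and we have taken jumps and waiting times to be independent. The coupling in Theorem 2 depends on the horizon. For $\alpha<2$, Corollary 3 measures the error in operational time, and the optimal uniform error in the price itself remains to be found.
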